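\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A barrier proof of the rate of convergence]
{A barrier proof of the convergence rate for state-constraint Hamilton--Jacobi equations in nested domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Tran and Tu proved that the state-constraint solutions of $u+H(x,Du)=0$ in the balls $B(0,k)$ converge to the solution in $\R^n$ at the rate $\mathcal O(k^{-2})$ for general nonconvex Hamiltonians. We give a short proof from the definition of viscosity solutions, by adding one explicit function to the solution in $\R^n$. The proof uses fewer assumptions and gives an exponential rate with optimal constants. It therefore also covers the exponential estimates that they obtained in special cases, and answers their two open questions.
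\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^n$ be the union of an increasing sequence of domains $\Omega_k$, and let $H:\ol\Omega\times\R^n\to\R$ be continuous. We denote by $u_k$ a state-constraint viscosity solution of
\begin{equation}\label{HJk}
u_k(x)+H(x,Du_k(x))=0\qquad\text{in }\Omega_k, \tag{HJ$_k$}
\end{equation}
and by $u$ a state-constraint viscosity solution of
\begin{equation}\label{HJ}
u(x)+H(x,Du(x))=0\qquad\text{in }\Omega. \tag{HJ}
\end{equation}
Definitions are recalled in Section \ref{sec:prelim}; for $\Omega=\R^n$, $u$ is just a bounded viscosity solution. Kim, Tran and Tu \cite{KTT} estimated the error $u_k-u$. The purpose of this note is to give a simpler proof of their main estimate, which concerns balls exhausting $\R^n$.

\subsection{Assumptions}
Write $B_r=B(0,r)$. The two families of domains in \cite{KTT} are
\begin{itemize}
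\item[(P1)] $\Omega_k=B_k$ and $\Omega=\R^n$;
\item[(P2)] $\Omega_k=B_{1-1/k}$ and $\Omega=B_1$.
\end{itemize}
We impose the following conditions, with constants independent of $x\in\ol\Omega$.
\begin{itemize}
\item[(H1)] For some $C_1>0$, $H(x,p)\ge -C_1$ for all $p\in\R^n$.
\item[(H2)] For some $C_2>0$, $|H(x,0)|\le C_2$.
\item[(H3)] For each $R>0$ there is $L_R>0$ with
\[
|H(x,p)-H(x,q)|\le L_R|p-q|\qquad\text{for }|p|,|q|\le R.
\]
\item[(H4)] $H(x,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x$.
\end{itemize}
Conditions (H1), (H2) and (H4) are those of \cite{KTT}. Condition (H3) is one half of their condition (H3c), which also asks that $|H(x,p)-H(y,p)|\le L_R|x-y|$ for $|p|\le R$.

By (H4) we can fix $R>0$ such that
\begin{equation}\label{R}
H(x,p)>C_2\qquad\text{whenever }|p|\ge R.
\end{equation}
We then set
\[
L=L_R,\qquad M=C_1+C_2.
\]
These constants depend only on $H$.

\subsection{Main results}
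The state-constraint problem goes back to Soner \cite{Soner} for control problems and to Capuzzo-Dolcetta and Lions \cite{CDL} for nonconvex Hamiltonians. For existence and uniqueness, see these papers and \cite{BCD,KTT}. Our estimates hold for any solutions $u_k$ and $u$, and their proofs do not use that theory.

In the case (P1), three separate arguments are given in \cite{KTT}. The main result, \cite[Theorem 1.1]{KTT}, states that under (H1), (H2), (H3c) and (H4),
\begin{equation}\label{old}
0\le u_k(x)-u(x)\le \frac{C(1+|x|^2)}{k^2}\qquad\text{for }k\in\N,\ x\in\ol{B}_k,
\end{equation}
with $C$ depending only on $H$. Its proof rests on uniform Lipschitz bounds obtained from Perron's method and on Soner's comparison theorem. It doubles the variables with two penalties tuned to $k$, obtains the rate $1/k$, and reaches $1/k^2$ by a bootstrap on the location of the maximum point. A second argument gives an exponential rate for two classes of Hamiltonians for which $u$ is constant. A third gives an exponential rate for convex $H$, through the existence of optimal paths with bounded speed. Questions 1 and 2 of \cite{KTT} ask for the optimal rate in general, and whether it is exponential for $H=K(p)+V(x)$. More recently, exponential localization estimates for discretized control problems were proved by probabilistic means in \cite{KJK}. We know of no other proof or improvement of \eqref{old} for general nonconvex $H$.

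We replace the three arguments by one.

\begin{thm}\label{thm:main}
Assume {\rm(P1)} and {\rm(H1)--(H4)}. For all $k\in\N$ and $x\in\ol{B}_k$,
\begin{equation}\label{new}
0\le u_k(x)-u(x)\le M e^{\frac{|x|-k}{L}}\le M\,\frac{L^2+|x|^2}{L^2+k^2}.
\end{equation}
In particular, \eqref{old} holds with $C=M\max\{1,L^2\}$.
\end{thm}

The idea is that $u+\psi$ is again a supersolution when $\psi\ge L|D\psi|$. If moreover $\psi=M$ on the boundary, then $u+\psi\ge C_1\ge -H$ there, so the state-constraint condition holds automatically. We do this on a slightly smaller ball, where comparison takes only a few lines (Lemma \ref{lem:comp}). No gradient bound, boundary comparison theorem, bootstrap or control formula is needed, and the proof quotes no result.

The ingredients are not new. Lemma \ref{lem:comp} is the basic doubling argument of \cite{CL83,CEL}, and is an easy case of Soner's comparison. Perturbations satisfying $\psi\ge L|D\psi|$ are the static counterpart of finite speed of propagation \cite{CL83}, and weights of this kind are familiar from the uniqueness theory of unbounded solutions \cite{Ishii,CL87}. Closest to our argument is \cite[Section 4]{KTT}, where the exponential profile, together with the above observation about the boundary, serves as a barrier when $u\equiv0$. Our point is that the same profile can be added to an arbitrary $u$.

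The exponential bound in \eqref{new} can be an equality at every point (Proposition \ref{prop:sharp}), which answers Question 1. The next statement contains Theorem 1.2, Corollary 1.3 and Theorem 1.4 of \cite{KTT}, and gives a positive answer to Question 2.

\begin{cor}\label{cor:special}
Assume {\rm(P1)}, and let $K:\R^n\to\R$ be locally Lipschitz and coercive. The estimate $0\le u_k-u\le Ce^{(|x|-k)/C}$ holds on $\ol{B}_k$, with $C$ depending only on $H$, in each of the following cases.
\begin{itemize}
\item[(i)] $H=a(x)K(p)$, where $K(0)=0$, $a$ is continuous and $0<\alpha\le a\le\beta$ for some constants $\alpha,\beta$. Here $u\equiv0$.
\item[(ii)] $H=K(p)+V(x)$, where $V$ is bounded and continuous. Here $u\equiv-K(0)$ if $V\equiv0$.
\item[(iii)] $H$ is convex in $p$, satisfies {\rm(H1), (H2), (H4)}, and is bounded on $\R^n\times B_r$ for every $r>0$. Here $C$ depends only on the growth of $H$.
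\end{itemize}
\end{cor}

The boundedness in (iii) follows from (H2) and the uniform continuity condition (H3b) assumed in \cite[Theorem 1.4]{KTT}.

For completeness we also derive \cite[Theorem 1.5]{KTT}, on the case (P2), from Lemma \ref{lem:comp}. Here we keep the scaling idea of \cite{KTT}, and only dispense with the boundary comparison theorem.

\begin{thm}\label{thm:bdd}
Assume {\rm(P2), (H1), (H2), (H3c)} and {\rm(H4)}. For $k\ge2$,
\[
0\le u_k-u\le \frac{R+L(1+R)}{k}\qquad\text{on }\ol{B}_{1-1/k},
\]
and the order $1/k$ cannot be improved.
\end{thm}

\subsection{Organization of the paper}
Sections \ref{sec:prelim} and \ref{sec:main} contain the whole proof of Theorem \ref{thm:main}. Corollary \ref{cor:special} and optimality are treated in Section \ref{sec:special}, and Theorem \ref{thm:bdd} in Section \ref{sec:bdd}. Section \ref{sec:disc} comments on the hypotheses.

\section{Preliminaries}\label{sec:prelim}

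\begin{defn}
Let $U\subset\Omega$ be open and let $E\subset\ol\Omega$.
\begin{itemize}
\item[(i)] A function $v\in C(U)$ is a \emph{subsolution in $U$} if $v(x)+H(x,D\varphi(x))\le0$ whenever $\varphi$ is $C^1$ near $x\in U$ and $v-\varphi$ has a local maximum at $x$.
\item[(ii)] A function $w\in C(E)$ is a \emph{supersolution on $E$} if $w(y)+H(y,D\varphi(y))\ge0$ whenever $\varphi$ is $C^1$ near $y\in E$ and $w-\varphi$ has a local minimum relative to $E$ at $y$.
\end{itemize}
A \emph{state-constraint solution in $U$} is a bounded function in $C(\ol U)$ that is a subsolution in $U$ and a supersolution on $\ol U$.
\end{defn}

Comparison is elementary when the subsolution is defined on a neighborhood of the set that carries the supersolution.

\begin{lem}\label{lem:comp}
Assume {\rm(H4)}. Let $U\subset\Omega$ be bounded and open, and let $E\subset U$ be compact. If $v\in C(\ol U)$ is a subsolution in $U$ and $w$ is a supersolution on $E$, then $v\le w$ on $E$.
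\end{lem}

\begin{proof}
For $\ep>0$, let $(x_\ep,y_\ep)$ maximize $v(x)-w(y)-\frac{|x-y|^2}{2\ep}$ over $\ol U\times E$. Comparing with $(y_\ep,y_\ep)$ gives $|x_\ep-y_\ep|^2\le4\ep\max|v|$, so $x_\ep\in U$ for small $\ep$. With $p_\ep=(x_\ep-y_\ep)/\ep$, the definitions give
\[
v(x_\ep)+H(x_\ep,p_\ep)\le0\le w(y_\ep)+H(y_\ep,p_\ep).
\]
By the left inequality and (H4), $p_\ep$ stays bounded. Since $H$ is uniformly continuous on compact sets,
\[
\max_E(v-w)\le v(x_\ep)-w(y_\ep)\le H(y_\ep,p_\ep)-H(x_\ep,p_\ep)\to0\qquad\text{as }\ep\to0.\qedhere
\]
\end{proof}

\section{An exponential rate for general Hamiltonians}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:comp} with $U=B_{k+1}$ and $E=\ol{B}_k$ gives $u\le u_k$.

For the upper bound we use two simple facts. First, $u\ge-C_2$. Indeed, for $0<\ep<R$ the function $u+\ep\sqrt{1+|x|^2}$ attains its minimum at some $y$, where $u(y)\ge-H(y,q)$ for some $|q|\le\ep$. This minimum is therefore at least $-C_2-L\ep$, and we let $\ep\to0$. Second,
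\[
G=\min\{H,C_2\}
\]
is $L$-Lipschitz in $p$ on all of $\R^n$. Indeed, by \eqref{R}, $G(x,p)$ is unchanged when $p$ is replaced by its projection onto $\ol{B}_R$.

For $0<\delta<k$, set
\[
\rho(x)=\sqrt{|x|^2+\delta^2},\qquad \psi=Me^{\frac{\rho-k}{L}},\qquad E=\{\rho\le k\}.
\]
Then $E$ is a compact subset of $B_k$, $\psi=M$ on $\partial E$, and $L|D\psi|\le\psi$. We claim that $w=u+\psi$ is a supersolution on $E$. Let $w-\varphi$ have a local minimum relative to $E$ at $y$, and put $p=D\varphi(y)$.

If $y\in\partial E$, then $w(y)\ge-C_2+M=C_1\ge-H(y,p)$.

Otherwise $u-(\varphi-\psi)$ has a local minimum in $\R^n$ at $y$, so $u(y)+H(y,p-D\psi(y))\ge0$. As $u(y)+C_2\ge0$, the same holds with $G$ in place of $H$. Hence
\[
w(y)+H(y,p)\ge u(y)+\psi(y)+G(y,p)\ge\psi(y)-L|D\psi(y)|\ge0.
\]

This proves the claim, and Lemma \ref{lem:comp} with $U=B_k$ gives $u_k\le u+\psi$ on $E$. Letting $\delta\to0$ yields $u_k-u\le Me^{(|x|-k)/L}$ in $B_k$, and on $\ol{B}_k$ by continuity. The last inequality in \eqref{new} holds because $(L^2+t^2)e^{-t/L}$ has derivative $-L^{-1}(t-L)^2e^{-t/L}\le0$.
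\end{proof}

\begin{rem}\label{rem:sub}
The upper bound used only that $u_k\in C(\ol{B}_k)$ is a subsolution in $B_k$, and $k$ may be any positive real number. Applying it to a second bounded solution in $\R^n$ and letting $k\to\infty$ shows that $u$ is unique.
\end{rem}

\section{Special classes of Hamiltonians and optimality of the rate}\label{sec:special}

\begin{proof}[Proof of Corollary \ref{cor:special}]
It suffices to check (H1)--(H4) and take $C=\max\{M,L\}$. In cases (i) and (ii) these conditions are immediate. The stated constants solve \eqref{HJ}, so they equal $u$ by Remark \ref{rem:sub}.

In case (iii) only (H3) needs proof. For distinct $p,q\in\ol{B}_r$, let $z=q+\frac{q-p}{|q-p|}$. Convexity along the line through $p,q,z$ gives
\[
\frac{H(x,q)-H(x,p)}{|q-p|}\le H(x,z)-H(x,q)\le C_1+\sup_{\R^n\times\ol{B}_{r+1}}|H|=:L_r.
\]
Exchanging $p$ and $q$ proves (H3). Thus $C$ depends only on $C_1$, $C_2$, and the bound for $|H|$ on $\R^n\times\ol{B}_{R+1}$.
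\end{proof}

The following example is a case of \cite[Proposition 4.1]{KTT}, shifted by a constant. We include the verification.

\begin{prop}\label{prop:sharp}
Given $C_1,C_2,L>0$, let $M=C_1+C_2$ and $H(p)=\bigl|L|p|-M\bigr|-C_1$. Then {\rm(H1)--(H4)} and {\rm(H3c)} hold with these constants, and for every $r>0$,
\[
v_r(x)=-C_2+Me^{\frac{|x|-r}{L}}
\]
is a state-constraint solution in $B_r$. In the case {\rm(P1)} we have $u\equiv-C_2$, so $u_k=v_k$ attains the exponential bound in \eqref{new} at every point.
\end{prop}

\begin{proof}
The conditions on $H$ are clear, and $H(p)=C_2-L|p|$ when $L|p|\le M$. In particular $-C_2$ solves the equation in $\R^n$. For $0<|x|<r$ we have $L|Dv_r|=v_r+C_2\le M$, so $v_r$ is a classical solution there. At the origin no $C^1$ function touches $v_r$ from above. One that touches from below has a gradient $p$ with $L|p|\le v_r(0)+C_2\le M$, so $v_r(0)+H(p)\ge0$. On $\partial B_r$ we have $v_r=C_1\ge-H$.
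\end{proof}

\section{The case of a bounded limit domain}\label{sec:bdd}

In this section we use one textbook fact: a continuous viscosity subsolution of $|Dv|\le R$ in a ball is $R$-Lipschitz there (see \cite[Chapter II]{BCD}).

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
Let $r=1-1/k$. Lemma \ref{lem:comp} with $U=B_1$ and $E=\ol{B}_r$ gives $u\le u_k$. Testing $u$ with a constant at a minimum point in $\ol{B}_1$ gives $u\ge-C_2$. By \eqref{R}, $u$ is then a subsolution of $|Du|\le R$, so it is $R$-Lipschitz.

For $0<\theta<r$, the function
\[
w(y)=u(y/\theta)+L(1+R)(1-\theta)
\]
is a supersolution on $\ol{B}_\theta$. To see this, let $p$ be the gradient of a test function at $y$, so that $u(y/\theta)+H(y/\theta,\theta p)\ge0$. If $|p|\le R$, then $|H(y,p)-H(y/\theta,\theta p)|\le L(1+R)(1-\theta)$ by (H3c). If $|p|>R$, then $H(y,p)>C_2\ge-w(y)$. In both cases $w(y)+H(y,p)\ge0$.

Lemma \ref{lem:comp} with $U=B_r$ now gives $u_k\le w\le u+(R+L(1+R))(1-\theta)$ on $\ol{B}_\theta$. Let $\theta\uparrow r$ and use continuity on $\ol{B}_r$. Finally, in Proposition \ref{prop:sharp},
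\[
v_{1-1/k}(0)-v_1(0)=Me^{-1/L}\bigl(e^{1/(Lk)}-1\bigr)\ge\frac{Me^{-1/L}}{Lk},
\]
so the order $1/k$ is optimal.
\end{proof}

\section{Discussions}\label{sec:disc}

The shape of the domains plays no role in Theorem \ref{thm:main}.

\begin{rem}
Assume (H1)--(H4) with $\Omega=\R^n$. If $v$ is a state-constraint solution in any bounded open set $U$, then
\[
0\le v(x)-u(x)\le Me^{-\operatorname{dist}(x,\partial U)/L}\qquad\text{for }x\in U.
\]
The lower bound is Lemma \ref{lem:comp} applied to the compact set $\ol U$ inside a large ball. The upper bound is Remark \ref{rem:sub} applied to the largest ball in $U$ centered at $x$, since the assumptions are invariant under translations. No regularity of $\partial U$ is required, nor uniqueness of $v$.
\end{rem}

The two halves of (H3c) thus have different roles in the case (P1). Lipschitz continuity in $x$ is unnecessary. Lipschitz continuity in $p$ determines the exponent and cannot be weakened to H\"older continuity, for which \cite[Proposition 4.2]{KTT} exhibits polynomial rates.

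\begin{thebibliography}{9}

\bibitem{BCD}
M. Bardi and I. Capuzzo-Dolcetta,
\emph{Optimal Control and Viscosity Solutions of Hamilton--Jacobi--Bellman Equations},
Birkh\"auser, Boston, 1997.

\bibitem{CDL}
I. Capuzzo-Dolcetta and P.-L. Lions,
Hamilton--Jacobi equations with state constraints,
\emph{Trans. Amer. Math. Soc.} 318 (1990), 643--683.

\bibitem{CEL}
M. G. Crandall, L. C. Evans and P.-L. Lions,
Some properties of viscosity solutions of Hamilton--Jacobi equations,
\emph{Trans. Amer. Math. Soc.} 282 (1984), 487--502.

\bibitem{CL83}
M. G. Crandall and P.-L. Lions,
Viscosity solutions of Hamilton--Jacobi equations,
\emph{Trans. Amer. Math. Soc.} 277 (1983), 1--42.

\bibitem{CL87}
M. G. Crandall and P.-L. Lions,
Remarks on the existence and uniqueness of unbounded viscosity solutions of Hamilton--Jacobi equations,
\emph{Illinois J. Math.} 31 (1987), 665--688.

\bibitem{Ishii}
H. Ishii,
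Uniqueness of unbounded viscosity solution of Hamilton--Jacobi equations,
\emph{Indiana Univ. Math. J.} 33 (1984), 721--748.

\bibitem{KJK}
Yeongjong Kim, J. Jang and Yeoneung Kim,
Penalty-uniform localization for state-constrained policy iteration,
preprint, 2026, arXiv:2609.16829.

\bibitem{KTT}
Yeoneung Kim, H. V. Tran and S. N. T. Tu,
State-constraint static Hamilton--Jacobi equations in nested domains,
\emph{SIAM J. Math. Anal.} 52 (2020), 4161--4184; arXiv:1906.11222.
Results are cited by their numbers in the arXiv version.

\bibitem{Soner}
H. M. Soner,
Optimal control with state-space constraint I,
\emph{SIAM J. Control Optim.} 24 (1986), 552--561.

\end{thebibliography}

\end{document}
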